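\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\F}{\mathbb F}
\newcommand{\Lh}{\widehat L}
\newcommand{\POm}{\mathrm{P}\Omega}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Oo}{O}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\bs}{BS}
\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}{Lemma}

\title{The sharp Baer--Suzuki theorem for the $\pi$-radical\\ of an arbitrary finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi$ be a nonempty set of primes, not containing all primes, and let $r$ be the least prime outside $\pi$. We find the least $m$ such that, in every finite group $G$, a conjugacy class lies in $\Oo_\pi(G)$ whenever any $m$ of its elements generate a $\pi$-group. It equals $r-1$ if $r\geq5$. It equals $3$ if $r=3$ and $\pi$ contains all prime divisors of $9^k-1$ for some $k\geq2$, and it equals $2$ otherwise. In particular, the upper bound conjectured by Yang, Revin and Vdovin holds. We prove the underlying conjecture on automorphisms for all finite simple groups, and for $r=3$ we list the cases of equality.

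\medskip\noindent{\bf Key words:} finite simple group, $\pi$-radical, Baer--Suzuki width, generation by conjugates.

\noindent{\bf MSC2020:} 20D20, 20D06.
\end{abstract}

\section*{Introduction}

Let $\pi$ be a set of primes. We write $\Oo_\pi(G)$ for the {\it $\pi$-radical} of a finite group $G$, its largest normal $\pi$-subgroup. Our starting point is the following result \cite{Baer,Suz,AL}.

\medskip\noindent{\bf Baer--Suzuki theorem.} {\it Let $p$ be a prime. If any two conjugates of an element $x$ of a finite group $G$ generate a $p$-group, then $x\in\Oo_p(G)$.}\medskip

The {\it Baer--Suzuki width} $\bs(\pi)$ is the least $m$ such that, for every finite group $G$, an element lies in $\Oo_\pi(G)$ whenever any $m$ of its conjugates generate a $\pi$-group \cite{GGKP,YRV}. Suppose that $\pi$ is nonempty and that $r$ is the least prime outside $\pi$. For $r=2$ the width is $2$; this is due to Tyutyanov, see \cite[Theorem~1]{Rev}. Yang, Revin and Vdovin \cite{YRV} showed that $r-1\leq\bs(\pi)\leq\max\{11,2(r-2)\}$. Put
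$$m(r)=r\ \text{ for } r\in\{2,3\},\qquad m(r)=r-1\ \text{ for } r\geq5.$$
The following two conjectures come from \cite{YRV}; we give them in the form used in \cite{YWRV}.

\medskip\noindent{\bf Conjecture 1.} $\bs(\pi)\leq m(r)$.\medskip

Let $L$ be a nonabelian finite simple group and $1\ne x\in\Aut(L)$. As in \cite{GS}, $\alpha(x,L)$ is the least number of $L$-conjugates of $x$ that generate $\la L,x\ra$. For a prime divisor $s$ of $|L|$, let $\beta_s(x,L)$ be the least number of $L$-conjugates of $x$ that generate a group of order divisible by $s$. Thus $\beta_s(x,L)\leq\alpha(x,L)$.

\medskip\noindent{\bf Conjecture 2.} Let $x$ have prime order and let $r$ be an odd prime. Let $s=r$ if $r$ divides $|L|$, and otherwise let $s>r$ be a prime divisor of $|L|$. Then $\beta_s(x,L)\leq m(r)$.\medskip

Yang, Wu, Revin and Vdovin \cite{YWRV} proved Conjecture~2 for linear and unitary groups. It is also known for alternating groups \cite{YRV}, sporadic groups \cite{YWR}, the groups ${}^2B_2(q)$, ${}^2G_2(q)$, $G_2(q)$, ${}^3D_4(q)$ \cite{WGR} and ${}^2F_4(q)'$ \cite{RZ1}, and unipotent elements of groups of Lie type \cite{LWR}. These results leave open the symplectic and orthogonal groups and the groups $F_4(q)$, $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$, $E_8(q)$. We settle all remaining cases.

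\begin{Theo}\label{main}
Let $L$ be a nonabelian finite simple group, $1\neq x\in\Aut(L)$, and $r$ an odd prime. If $r$ divides $|L|$, then $\beta_r(x,L)\leq m(r)$. Otherwise $\beta_s(x,L)\leq m(r)$ for every prime divisor $s>r$ of $|L|$.
\end{Theo}

Revin and Zavarnitsine \cite{RZ2} ask when equality holds. They single out the case $r=3$, referring to \cite[Problem~21.111]{Kour}. Here is the answer in that case for automorphisms of prime order.

\begin{Theo}\label{three}
Let $L$ be a nonabelian finite simple group of order divisible by $3$, and let $x\in\Aut(L)$ have prime order. Then $\beta_3(x,L)\leq2$, unless $x$ is an involution and one of the following holds:
\begin{itemize}
\item[\rm(a)] $L=L_2(3^k)$, $k\geq2$, and $x\in\PGL_2(3^k)$ fixes no point of the projective line;
\item[\rm(b)] $L=\Sp_4(2^f)$, $f\geq3$ is odd, and $x\notin L$;
\item[\rm(c)] $L={}^2F_4(2^f)'$, $f\geq1$ is odd, and $x$ is $2$-central in $L$.
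\end{itemize}
In these cases $\beta_3(x,L)=3$.
\end{Theo}

It is suggested in \cite{RZ2} that only involutions give equality. Theorem~\ref{three} confirms this for $r=3$ and $x$ of prime order. For $r\geq5$ it is not so. Let $x$ be a transvection in $L_{r-1}(p)$, where the odd prime $p$ is a primitive root modulo $r$. A group $H$ generated by $r-2$ transvections of the natural module $V$ has $\dim[V,H]\leq r-2$. So every prime divisor of $|H|$ divides $|\GL_{r-2}(p)|$, and $r$ does not. We do not classify the cases of equality for $r\geq5$.

The two theorems prove Conjecture~1 and give the exact width.

\begin{Theo}\label{width}
Let $\pi$ be a nonempty set of primes, not containing all primes, and let $r$ be the least prime outside $\pi$. Then
$$\bs(\pi)=\begin{cases}
r-1,&\text{if } r\geq5,\\
3,&\text{if $r=3$ and $\pi$ contains all prime divisors of $9^k-1$ for some $k\geq2$},\\
2,&\text{otherwise.}
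\end{cases}$$
\end{Theo}

For example, $\bs(\{2,5\})=\bs(\{2,7,13\})=3$, while $\bs(\{2,7\})=2$.

As in \cite{YRV,YWRV}, we combine induction on invariant sections with the bounds of Guralnick and Saxl \cite{GS}. Parabolic subgroups and centralizers of root subgroups are used in a similar way in \cite{GS,Guest,FGG}. Where induction is unavailable, we show that a few conjugates of $x$ generate a subgroup containing a regular semisimple element or a $3$-cycle. In the first case we then apply an argument of Gow \cite{Gow}. The proofs rely on the classification of finite simple groups. They need no computer calculations beyond those in the cited papers.

\section{Preliminary results}

\subsection{Reduction to almost simple groups and general lemmas}

The first lemma is a form of the reduction in \cite{Rev}.

\begin{Lemma}\label{red}
Let $H$ be a finite group, $m\geq2$, and $x\in H\setminus\Oo_\pi(H)$. Suppose that any $m$ conjugates of $x$ generate a $\pi$-group. Then $H$ has a nonabelian composition factor $K$, not a $\pi$-group, on which some power of $x$ induces an automorphism $y$ of prime order such that any $m$ $K$-conjugates of $y$ generate a $\pi$-group.
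\end{Lemma}

\begin{proof}
We may assume that $\Oo_\pi(H)=1$ and that $|x|$ is a prime in $\pi$. Then $F(H)$ is a $\pi'$-group. Each commutator $[u,x]$ lies in $\la x,x^u\ra$ and so is a $\pi$-element. Hence $x$ centralizes $F(H)$. As $x\notin F(H)$, it does not centralize some component $E$ of $H$. The group $K=E/Z(E)$ is not a $\pi$-group, since otherwise $E\leq\Oo_\pi(H)$. Take $u\in E$ whose image in $K$ has prime order $s\notin\pi$. If $E^x\ne E$, then $s$ divides the order of $u^{-1}u^x$, which is impossible. So $x$ normalizes $E$ and induces the required automorphism of $K$.
\end{proof}

The next lemma is immediate from the definition; compare \cite[\S1.1]{YWRV}.

\begin{Lemma}\label{ind}
Let $L$ be a nonabelian simple group, $1\ne x\in\Aut(L)$, and $r$ a prime divisor of $|L|$. The number $\beta_r(x,L)$ depends only on the $\Aut(L)$-class of $\la x\ra$. Moreover:
\begin{itemize}
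\item[\rm(1)] If $x$ normalizes $N\trianglelefteq K\leq L$ and induces $\bar x\ne1$ on $K/N$, where $K/N$ is nonabelian simple of order divisible by $r$, then $\beta_r(x,L)\leq\beta_r(\bar x,K/N)$.
\item[\rm(2)] If $y\neq1$ lies in a group generated by $k$ $L$-conjugates of $x$, then $\beta_r(x,L)\leq k\,\beta_r(y,L)$.
\end{itemize}
\end{Lemma}

In particular, it suffices to prove Theorem~\ref{main} for $x$ of prime order. Note also that, for odd $r$, an involution $x$ has $\beta_r(x,L)=2$ exactly when it inverts an element of order $r$ in $L$.

\begin{Lemma}[\cite{YRV,YWR,YWRV,WGR,RZ1,LWR}]\label{known}
Theorem~\ref{main} holds for $x$ of prime order if $L$ is alternating, sporadic, linear or unitary, if $L$ is one of ${}^2B_2(q)$, ${}^2G_2(q)$, $G_2(q)$, ${}^3D_4(q)$, ${}^2F_4(q)'$, or if $L$ is of Lie type and $x\in L$ is unipotent.
\end{Lemma}

\subsection{Notation and preliminary facts on groups of Lie type}

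Let $L$ be a simple group of Lie type in characteristic $p$, other than the Tits group. We write $L=\Oo^{p'}(\Lh)$, where $\Lh=\mathbf G^F$ for a simple algebraic group $\mathbf G$ of adjoint type and a Steinberg endomorphism $F$. The superscripts $+$ and $-$ distinguish untwisted and twisted groups, as in $L_3^-(q)=U_3(q)$. We follow \cite{GLS} for automorphisms, and \cite[Ch.~3]{BG} for elements of prime order in classical groups. The outer involutions of $\Sp_4(2^f)$ and $F_4(2^f)$ with $f$ odd are called {\it exceptional} and count as graph-field automorphisms. Their centralizers in $L$ are ${}^2B_2(2^f)$ and ${}^2F_4(2^f)$. In characteristic $2$, orthogonal transvections count as reflections.

\begin{Lemma}[{\cite[\S\S3--5]{GS}; see also the table in \cite{YWRV}}]\label{alpha}
Let $x\in\Aut(L)$ have prime order, and put $\alpha=\alpha(x,L)$.
\begin{itemize}
\item[\rm(1)] If $L=L_2(q)$, $q\ne9$ and $|x|>2$, then $\alpha=2$.
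\item[\rm(2)] If $L=L_3^\pm(q)\neq U_3(3)$ and $x\in\Lh$, then $\alpha\leq3$.
\item[\rm(3)] If $L=\PSp_4(q)$ and $q\geq4$, then $\alpha\leq5$, and $\alpha\leq4$ when $|x|>2$.
\item[\rm(4)] Let $L=\PSp_n(q)$ with $n\geq6$, or $L=\POm_n^\varepsilon(q)$ with $n\geq7$. Then $\alpha\leq n$, except that $\alpha=n+1$ for symplectic transvections with $q$ even. If $L\ne\POm_8^+(q)$ and $x$ is neither a transvection nor a reflection, then $\alpha\leq\lfloor n/2\rfloor+3$.
\item[\rm(5)] For $L=F_4(q)$, $E_6^\pm(q)$, $E_7(q)$, $E_8(q)$ we have $\alpha\leq8,9,10,11$, respectively.
\end{itemize}
\end{Lemma}

\begin{Lemma}[{\cite[Propositions 4.9.1, 4.9.2, Tables 4.5.1, 4.7.3A]{GLS}}]\label{outer}
Let $x\in\Aut(L)\setminus\Lh$ have prime order.
\begin{itemize}
\item[\rm(1)] Let $x$ be a field or graph-field automorphism, or a graph automorphism of $L_3^\pm(q)$. Then all subgroups of order $|x|$ generated by elements of $\Lh x$ are $\Lh$-conjugate.
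\item[\rm(2)] Let $x$ be a graph involution of $E_6^\pm(q)$, or a graph automorphism of order $3$ of $\POm_8^+(q)$. Then $\la x\ra$ is $\Aut(L)$-conjugate to $\la\gamma\ra$ or $\la\gamma t\ra$. Here $\gamma$ is the standard graph automorphism of order $|x|$, and $t$ is an element of that order in the subgroup $\SL_2(q)$ of the highest root.
\end{itemize}
\end{Lemma}

In (2) there are two classes. For $p=|x|$ the representatives are those of \cite[Proposition~4.9.2]{GLS}. For $p\ne|x|$, the centralizers of $\gamma$ and $\gamma t$ in $\mathbf G$ have dimensions $52$ and $36$ in type $E_6$, and $14$ and $8$ in type $D_4$, so both classes are represented.

\begin{Lemma}\label{dihedral}
Let $x$ be an involution as in Lemma~\ref{outer}(1). Suppose that $1\ne y\in C_L(x)$ has odd order and is inverted by an involution $t\in C_L(x)$. Then $\beta_r(x,L)\leq2\beta_r(y,L)$ for every prime divisor $r$ of $|L|$.
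\end{Lemma}

\begin{proof}
The involution $xt$ is $\Lh$-conjugate to $x$ and inverts $y$. So $y\in\la xt,(xt)^y\ra$.
\end{proof}

An element $x\in\Lh$ is {\it regular semisimple} if $C_{\mathbf G}(x)^\circ$ is a torus, or equivalently if $p\nmid|C_L(x)|$. Every other automorphism of prime order centralizes an element of order $p$ in $L$ \cite[Ch.~4]{GLS}. By the Borel--Tits theorem it therefore normalizes a proper parabolic subgroup. Part (1) of the next lemma is Gow's theorem \cite{Gow} when $x\in L$, and we repeat his argument.

\begin{Lemma}\label{regular}
Let $x\in\Lh$ be regular semisimple.
\begin{itemize}
\item[\rm(1)] Every semisimple element $c\ne1$ of $L$ equals $(x^g)^{-1}x^h$ for some $g,h\in L$.
\item[\rm(2)] We have $\beta_r(x,L)\leq2$ for every odd prime divisor $r$ of $|L|$, unless $r=p$, $L=L_2(q)$, and $x$ is an involution fixing no point of the projective line.
\end{itemize}
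\end{Lemma}

\begin{proof}
(1) Put $G=\la L,x\ra$, so that $x^G=x^L$. Let $N$ be the number of pairs $(a,b)\in x^G\times x^G$ with $a^{-1}b=c$. Then
$$N\,\frac{|C_G(x)|^2}{|C_G(c)|}=\sum_{\chi\in\Irr(G)}|\chi(x)|^2\,\omega_\chi,\qquad\text{where }\ \omega_\chi=\frac{|c^G|\,\chi(c^{-1})}{\chi(1)}.$$
Reduce the sum modulo a maximal ideal over $p$ in the ring of algebraic integers. The group $L$ has two $p$-blocks: the principal block and the block of the Steinberg character \cite{Hum}. If $\chi$ does not lie over the Steinberg character, then its block has full defect, since $p\nmid|G:L|$. The element $c$ centralizes no Sylow $p$-subgroup, so $\omega_\chi\equiv0$ by Brauer's min--max theorem.

The remaining $|G:L|$ characters are $\lambda\,\mathrm{St}$, where $\lambda\in\Irr(G/L)$ and $\mathrm{St}(z)=\pm|C_G(z)|_p$ for semisimple $z$. They all contribute the same number $\pm|c^G|_{p'}$. Thus the sum is nonzero.

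(2) For $r\ne p$ apply (1). Let $r=p$ and let $U$ be a Sylow $p$-subgroup of $L$. If $|C_L(x)|<|U|$, then two distinct elements $a,b$ of $x^L\subseteq xL$ lie in the same coset of $U$. Then $a^{-1}b$ is a nontrivial $p$-element, as required.

It remains to check this inequality. In $L_2(q)$ we have $|C_L(x)|\leq q-1$ outside the stated exception. Otherwise let $\mathbf G$ have rank $l\geq2$ and $\nu$ positive roots, and let $q\geq3$ be the absolute value of the eigenvalues of $F$. Put $\mathbf T=C_{\mathbf G}(x)^\circ$. The group $C_{\mathbf G}(x)/\mathbf T$ embeds $F$-equivariantly in the centre of the simply connected cover of $\mathbf G$. So $|C_{\Lh}(x)|\leq|\mathbf T^F|\,|\Lh:L|$. Since $\Lh=L\mathbf T^F$ and $\nu\geq3l/2$, we obtain $|C_L(x)|\leq|\mathbf T^F|\leq(q+1)^l<q^\nu=|U|$.
\end{proof}

\begin{Lemma}[{\cite[\S4 and Table 2]{RZ1}}]\label{ree}
Let $L={}^2F_4(2^f)'$. All involutions of $\Aut(L)$ lie in $L$. A $2$-central involution $x$ has $\beta_3(x,L)=3$ and $\beta_5(x,L)=2$. Every other involution, and every nonregular semisimple element of prime order, has $\beta_3\leq2$.
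\end{Lemma}

\section{Proof of the main theorem}

We first prove Theorem~\ref{three}, which covers the prime $3$. We then take a minimal counterexample with $r\geq5$ and treat the exceptional groups and the classical groups in turn.

\subsection{The prime 3: proof of Theorem \ref{three}}

We begin with the listed involutions. In case (a), an involution inverting an element of order $3$ would fix the unique fixed point of that element. So $\beta_3>2$, and $\beta_3\leq3$ by Lemma~\ref{known}. In case (b), $x$ interchanges the two classes of elements of order $3$, which are real and meet the long and the short root subgroups $\SL_2(2^f)$, respectively. So again $\beta_3>2$. A conjugate of $x$ acts nontrivially on $\Sp_4(2)'\cong L_2(9)$, whence $\beta_3\leq3$. Case (c) is contained in Lemma~\ref{ree}.

Now suppose that $\beta_3(x,L)>2$, that $(L,x)$ is not listed, and that $|L|$ is least possible. Then $\ell=|x|\ne3$. Lemma~\ref{red} with $\pi=\{3\}'$ gives:
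\begin{itemize}
\item[$(\dagger)$] If $H<L$ is $x$-invariant, then either $x\in\Oo_{3'}(H\la x\ra)$, or $x$ induces a listed involution on a composition factor of $H$.
\end{itemize}

{\it Alternating groups.} Let $L=A_n$ with $n\ne6$; we regard $A_6$ as $L_2(9)$. An involution of $S_n$ has either the form $(1\,2)(3)\cdots$ or the form $(1\,2)(3\,4)(5\,6)\cdots$. It then inverts $(1\,2\,3)$ or $(1\,3\,5)(2\,6\,4)$. If $\ell\geq5$, then $x$ acts on a subgroup $A_\ell$ as $c=(1\,2\,\dots\,\ell)$. The element $c^{-1}c^{(1\,2)}$ is a $3$-cycle, and $\la c^{(1\,2)}\ra$ is conjugate to $\la c\ra$ in $A_\ell$ by Sylow's theorem. So $\beta_3\leq2$ in all cases.

\smallskip
{\it Sporadic groups.} If $\ell\geq5$, then $\alpha(x,L)=2$ by \cite[Theorem~3.1]{DMPZ}; see also \cite{RZ2}. Let $\ell=2$. Each of $M_{11}$, $M_{23}$, $J_1$, $Ly$, $Th$ contains $S_3$, has one class of involutions, and has no outer automorphisms. For the other groups, Table~\ref{spor} gives two subgroups $H_1,H_2$ of odd index whose $L$-classes are $\Aut(L)$-invariant \cite{Atlas}. They are nonconjugate maximal subgroups, except that for $He$ the group $H_2$ is the intersection with $L$ of a maximal subgroup of $He.2$. In that case $|H_2|\nmid|H_1|$.

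\begin{table}[ht]
\caption{Subgroups of odd index in sporadic groups}\label{spor}
\begin{center}\footnotesize
\begin{tabular}{|l|l|l||l|l|l|}\hline
$L$&$H_1$&$H_2$&$L$&$H_1$&$H_2$\\\hline
$M_{12}$&$2^{1+4}.S_3$&$4^2.D_{12}$&$Co_1$&$2^{11}.M_{24}$&$2^{1+8}.O_8^+(2)$\\
$M_{22}$&$2^4.A_6$&$2^4.S_5$&$He$&$2^{1+6}.L_3(2)$&$2^{4+4}.(S_3\times S_3)$\\
$M_{24}$&$2^4.A_8$&$2^6.(L_3(2)\times S_3)$&$HN$&$2^{1+8}.(A_5\times A_5).2$&$2^{3+2+6}.(3\times L_3(2))$\\
$J_2,J_3$&$2^{1+4}.A_5$&$2^{2+4}.(3\times S_3)$&$Fi_{22}$&$2^{10}.M_{22}$&$(2\times2^{1+8}).U_4(2).2$\\
$J_4$&$2^{11}.M_{24}$&$2^{1+12}.3.M_{22}.2$&$Fi_{23}$&$2.Fi_{22}$&$2^{11}.M_{23}$\\
$HS$&$4^3.L_3(2)$&$4.2^4.S_5$&$Fi_{24}'$&$2^{11}.M_{24}$&$2^{1+12}.3.U_4(3).2$\\
$McL$&$U_4(3)$&$2.A_8$&$O'N$&$4.L_3(4).2$&$4^3.L_3(2)$\\
$Suz$&$2^{1+6}.U_4(2)$&$2^{2+8}.(A_5\times S_3)$&$Ru$&$2^{3+8}.L_3(2)$&$2^{1+4+6}.S_5$\\
$Co_3$&$2.S_6(2)$&$2^4.A_8$&$B$&$2^{1+22}.Co_2$&$2^{9+16}.S_8(2)$\\
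$Co_2$&$2^{10}.M_{22}.2$&$2^{1+8}.S_6(2)$&$M$&$2^{1+24}.Co_1$&$2^{10+16}.O_{10}^+(2)$\\\hline
\end{tabular}
\end{center}
\end{table}

We use the normalizer argument of \cite{AL}. Put $G=\la L,x\ra$ and $D=x^G$. We may assume that both groups $N_i=N_G(H_i)$ contain a fixed Sylow $2$-subgroup $S$ of $G$. Every composition factor of $N_i$ has order $2$ or order divisible by $3$, so $\Oo_{3'}(N_i)=\Oo_2(N_i)$. The only factor that admits a listed involution is $A_6$, for $L=M_{22}$, and there $N_1$ induces a subgroup of $S_6$, which contains no listed involution. By $(\dagger)$, we have $D\cap N_i\subseteq\Oo_2(N_i)\leq S$. So $D\cap S=D\cap N_i$ for $i=1,2$. The nontrivial $2$-group $\la D\cap S\ra$ is therefore normalized by $\la H_1,H_2\ra=L$, a contradiction.

\smallskip
{\it Groups of Lie type.} In the Tits group, involutions are covered by Lemma~\ref{ree}. Elements of order $5$ or $13$ lie in a subgroup $L_2(25)$, contrary to $(\dagger)$. For the other groups, Lemma~\ref{regular} shows that $x$ is not regular semisimple. So $x$ normalizes a proper parabolic subgroup $P$. The centralizer of $\Oo_p(P)$ in $\Aut(L)$ is a $p$-group \cite[Theorem~2.6.5]{GLS}. If $p=3$, then some commutator $[u,x]$ with $u\in\Oo_3(P)$ is a nontrivial $3$-element. Hence $p\ne3$.

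If $L={}^2F_4(q)$, then by Lemma~\ref{ree} we may take $x$ to be a standard field automorphism. It acts nontrivially on a Levi factor $L_2(q)$, contrary to $(\dagger)$. An exceptional involution of $F_4(2^f)$ centralizes a subgroup $S_3$ of the Tits group, so it is excluded by Lemma~\ref{dihedral}.

In the remaining cases no Levi factor is a Suzuki group. Also, $x$ induces no listed involution on a Levi factor. Indeed, the factor would be $\Sp_4(2^f)'$, and $x$ would reverse a double bond of the Dynkin diagram. Put $M=\Oo^{p'}(P)/\Oo_p(P)$. By $(\dagger)$, $[M,x]$ is a normal $3'$-subgroup of $M$. Now $M$ is a central product of quasisimple groups of order divisible by $3$ and groups of types $A_1(2)$, ${}^2A_2(2)$, $B_2(2)$. Hence $[M,x]\leq Z(M)$. As $M$ is generated by $p$-elements and $Z(M)$ is a $p'$-group, $x$ centralizes $M$. Consequently:
\begin{itemize}
\item[$(\ddagger)$] If $x$ normalizes a proper parabolic subgroup $P$, it normalizes every parabolic subgroup contained in $P$.
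\end{itemize}

In particular $x$ fixes a chamber of the building of $L$. Suppose that $x$ is not transitive on the set of types. Apply $(\ddagger)$ to the parabolic subgroups over a fixed chamber that correspond to the orbits of $x$ on types. We find that $x$ fixes every chamber adjacent to a fixed chamber. Then $x$ fixes all chambers, and $x=1$. So either $L$ is $L_2(q)$ or $U_3(q)$, or $L=L_3(q)$ and $x$ is a graph or graph-field involution. (The other possibility is case (b).)

If $x$ is an involution outside $\Lh$, then its standard form centralizes a subgroup $S_3$. This subgroup lies in $L_2(p)$ when $L=L_2(q)$, and consists of signed permutation matrices when $L=L_3^\pm(q)$. So Lemma~\ref{dihedral} applies. If $L=L_2(q)$, Lemma~\ref{alpha}(1) now leaves only inner involutions with $q$ even, and these lie in $\SL_2(2)\cong S_3$.

Finally, let $L=U_3(q)$, so $q\geq4$. Then $x$ is unipotent, nonregular semisimple, or a field automorphism of odd order. Up to conjugacy, $x$ normalizes and does not centralize a subgroup $\SU_2(q)$, or else it is a regular unipotent element of $\Omega_3(q)\cong L_2(q)$. This contradicts $(\dagger)$. \hfill$\Box$

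\subsection{Proof of Theorem \ref{main}: structure and general remarks}

The only nonabelian simple $3'$-groups are the Suzuki groups. By Theorem~\ref{three} and Lemma~\ref{known}, we may assume that $r\geq5$, that $x$ has prime order and is not a unipotent element of $L$, and that $L$ is one of
\begin{gather*}
\PSp_4(q)\ (q\geq4),\quad \PSp_n(q)\ (n\geq6),\quad \POm_n^\varepsilon(q)\ (n\geq7,\ \text{$q$ odd if $n$ is odd}),\\
F_4(q),\quad E_6^\pm(q),\quad E_7(q),\quad E_8(q).
\end{gather*}
Fermat's little theorem shows that
\begin{equation}\label{fermat}
r\text{ divides }|\PSp_w(q)|\text{ if }w\geq r-1,\qquad r\text{ divides }|\POm_w^\varepsilon(q)|\text{ if }w\geq r.
\end{equation}

Suppose that $r\nmid|L|$. Then $r\geq n+3$ for $L=\PSp_n(q)$, and $r\geq n+1$ for orthogonal $L$. For the exceptional groups $r\geq11$, and $r\geq13$ for $E_8(q)$. In each case Lemma~\ref{alpha} gives $\beta_s(x,L)\leq\alpha(x,L)\leq r-1$.

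From now on $r$ divides $|L|$, $\beta_r(x,L)\geq r$, and $|L|$ is least possible. We may replace $x$ by any generator of an $\Aut(L)$-conjugate of $\la x\ra$. By Lemma~\ref{regular}, $x$ is not regular semisimple. By Lemma~\ref{ind}(1):
\begin{itemize}
\item[$(*)$] $x$ acts trivially on every $x$-invariant nonabelian simple section $K/N$ with $K<L$ whose order is divisible by $r$.
\end{itemize}
Since $\alpha(x,L)\geq r$, Lemma~\ref{alpha} gives the following restrictions.
\begin{itemize}
\item If $L$ is exceptional, then $r\in\{5,7\}$, or $L=E_8(q)$ and $r=11$.
\item If $L=\PSp_4(q)$, then $r=5$ and $|x|=2$.
\item For the other classical groups, $n\geq r$. Thus $n\geq r+1$ if $n$ is even.
\end{itemize}

\subsection{Exceptional groups}

Let $\mathbf T$ be a maximally split $F$-stable maximal torus of $\mathbf G$. For a long root $a$ fixed by $F$, let $\mathbf A_a$ be the subgroup generated by the root subgroups for $\pm a$. Put $\mathbf B_a=C_{\mathbf G}(\mathbf A_a)^\circ$. This is the subsystem subgroup of the roots orthogonal to $a$. For $L=F_4(q)$, $E_6^\pm(q)$, $E_7(q)$, $E_8(q)$, the finite group $B_a=\Oo^{p'}(\mathbf B_a^F)$ has type $C_3$, $A_5^\pm$, $D_6$, $E_7$, respectively. So its simple quotient has order divisible by $r$.

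\smallskip
{\it Automorphisms outside $\Lh$.} Let $a$ be the highest root. If $x$ is not an exceptional involution, then the representatives given by Lemma~\ref{outer} normalize $B_a$ and act nontrivially on it. This contradicts $(*)$.

Let $x$ be an exceptional involution of $F_4(2^f)$. If $f>1$, it acts nontrivially on a subgroup $F_4(2)$, contrary to $(*)$. If $f=1$, then $C_L(x)={}^2F_4(2)$ contains $L_2(25)$, and hence a dihedral group of order $26$. An element of order $13$ of $F_4(2)$ is self-centralizing \cite{Atlas} and thus regular semisimple. Lemmas~\ref{dihedral} and~\ref{regular} give $\beta_r(x,L)\leq4$. (Inverted elements of order $13$ are also used in \cite{FGG}.)

\smallskip
{\it Semisimple elements.} Let $x\in\Lh$. Call an $F$-stable simple subsystem subgroup $\mathbf K<\mathbf G$ {\it large} if $\Oo^{p'}(\mathbf K^F)$ is quasisimple and its simple quotient has order divisible by $r$. If $x$ normalizes a large subgroup $\mathbf K$, then by $(*)$ it centralizes that quotient, and hence it centralizes $\mathbf K$.

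We claim that $x$ normalizes no subgroup $\mathbf A_a$. Otherwise $x$ normalizes $\mathbf B_a$, and so centralizes it. Choose a long $F$-fixed root $b$ orthogonal to $a$. Then $x$ centralizes $\mathbf A_b\leq\mathbf B_a$, and in the same way it centralizes $\mathbf B_b\geq\mathbf A_a$. As $\mathbf T\leq\mathbf A_a\mathbf B_a$, we get $x\in\mathbf T$, and every root orthogonal to $a$ or to $b$ is trivial on $x$.

The root $a$ and the roots orthogonal to it span a sublattice of index $2$ in the root lattice. It consists of the vectors having even pairing with $a^\vee$. Some root orthogonal to $b$ has odd pairing with $a^\vee$. So all roots are trivial on $x$, and $x=1$. This proves the claim. It follows that $x$ normalizes no large subgroup containing some $\mathbf A_a$.

Since $x$ is semisimple and not regular, we may assume that it lies in the standard Levi subgroup $\mathbf M$ of a maximal $F$-stable parabolic subgroup. It then normalizes every simple factor of any connected reductive overgroup of $\mathbf M$. The possible types of $\mathbf M$ are as follows. For ${}^2E_6(q)$ we use the relative root system $F_4$, in which $B_3$, $C_3$, $B_4$ stand for ${}^2D_4(q)$, ${}^2A_5(q)$, ${}^2D_5(q)$. A tilde marks short roots.

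\begin{center}\small
\begin{tabular}{|l|l|l|l|}\hline
$L$&large factor&factor $\mathbf A_a$&other\\\hline
$F_4$, ${}^2E_6$&$B_3$, $C_3$&$A_1\tilde A_2$&$A_2\tilde A_1\subset B_4$\\
$E_6$&$D_5$, $A_5$&$A_1A_4$, $A_1A_2A_2$&\\
$E_7$&$E_6$, $D_6$, $A_6$&$A_1A_5$, $A_1D_5$, $A_1A_2A_3$&$A_4A_2\subset A_5A_2$\\
$E_8$&$E_7$, $D_7$&$A_1A_6$, $A_1E_6$, $A_1A_2A_4$&$A_7,\ A_4A_3,\ A_2D_5\subset D_8$\\\hline
\end{tabular}
\end{center}

The inclusions in the last column are inclusions of root subsystems. For $E_7$ the inclusion is visible in the extended Dynkin diagram. For $F_4$, in the usual coordinates, the roots orthogonal to $(1,1,1,0)$ form a Levi subsystem $A_2\tilde A_1$ inside $B_4$. For $E_8$, the roots orthogonal to $(-1,1^7)$, to $(1^5,0^3)$ and to $(1^3,0^5)$ form the three Levi subsystems, and they all lie in $D_8=\{\pm e_i\pm e_j\}$.

The subgroups $B_4$, $A_5$, $D_8$ of the last column are large. Thus in every case $x$ normalizes either some $\mathbf A_a$ or a large subgroup containing one. This is a contradiction.

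\subsection{Symplectic and orthogonal groups: reductions}

Let $V$ be the natural module. For a nondegenerate subspace $W$, of dimension at least $4$ in the symplectic case and at least $5$ in the orthogonal case, let $S(W)$ be the simple group $\PSp(W)'$ or $\POm(W)$. A semisimilarity that stabilizes $W$ acts trivially on $S(W)$ only if it is scalar on $W$.

\smallskip
{\it Step 1. If $L=\Omega_n(q)$ with $n$ and $q$ odd, then $x$ is not an involution of $\Lh=\mathrm{SO}_n(q)$. This includes $\Omega_5(q)\cong\PSp_4(q)$.}

There is a sign $\eta$ such that $\POm_{n-1}^\eta(q)$ is simple of order divisible by $r$. For $n=5$ take $\eta=-$. For $n=r\geq7$, note that $r$ divides $p(q^{(r-1)/2}-1)(q^{(r-1)/2}+1)$. For $n>r$ use \eqref{fermat}.

An involution has a nondegenerate eigenspace of dimension at least $3$. This contains a nonsingular vector $v$ with $v^\perp$ of type $\eta$. Both eigenvalues occur on $v^\perp$, contrary to $(*)$.

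\smallskip
{\it Step 2. $L\ne\PSp_4(q)$.}

Otherwise $r=5$, and by Step~1 $x$ is a field or an exceptional involution. Its centralizer contains $\PSp_4(p)$ or ${}^2B_2(2)$, and so contains a dihedral group of order $10$. Lemma~\ref{dihedral} gives $\beta_5(x,L)\leq2$.

\smallskip
{\it Step 3. We may assume that $x$ is induced by a semisimilarity of $V$.}

Up to conjugacy, the only other case is that $L=\POm_8^+(q)$ and $x$ is a graph or graph-field automorphism of order $3$. Here $r\in\{5,7\}$. By Lemma~\ref{outer}, we may assume that $x$ cyclically permutes the three commuting subgroups $\SL_2(q)$ of the end nodes of the diagram. Two of them, say $X$ and $X^x$, generate the subgroup $\Omega_4^+(q)$ of a $4$-dimensional subspace, on which they act through a tensor product.

Take $u\in X$ of order $3$ and put $y=u^{-1}u^x\in\la x,x^u\ra$. On $V$, the element $y$ has eigenvalues $\omega,\omega^{-1},1^6$ with $|\omega|=3$ if $p\ne3$, and Jordan type $(3,1^5)$ if $p=3$. Such elements form a single class under the group of similarities.

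Identify $V$ with the $E_8$ lattice tensored with $\F_q$. The product of the reflections in two adjacent simple roots belongs to this class. So $y$ is $\Aut(L)$-conjugate to a $3$-cycle of the alternating group of degree $7$ that lies in a parabolic subgroup $S_7$ of $W(E_8)$. The alternating group of degree $r$ is generated by $(r-1)/2$ three-cycles. Hence $\beta_r(y,L)\leq(r-1)/2$ and $\beta_r(x,L)\leq r-1$, a contradiction.

\smallskip
{\it Step 4. If $V$ is orthogonal of even dimension and $x$ is induced by a similarity, then $x$ fixes no nonsingular point.}

The stabilizer in $\Omega(V)$ of a nonsingular vector $v$ is $\Omega_{n-1}(q)$, which is $\Sp_{n-2}(q)$ for even $q$. Its order is divisible by $r$, since $n\geq r+1$. If $x$ fixes $\la v\ra$, then $x$ centralizes this group by $(*)$. So $x$ is the image of the reflection in $v$. But then $x$ also fixes a nonsingular point $\la w\ra\neq\la v\ra$ of $v^\perp$. The same argument shows that $x$ is the image of the reflection in $w$, which is absurd.

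\smallskip
{\it Step 5. One of the following holds:}
\begin{itemize}
\item[(A)] {\it $r$ divides $|S(W)|$ for every nondegenerate subspace $W$ of codimension $1$ or $2$;}
\item[(B)] {\it $L=\POm_8^\pm(q)$ and $r=7$.}
\end{itemize}

By \eqref{fermat}, (A) holds if $V$ is symplectic or $n\geq r+2$. So let $V$ be orthogonal with $n\in\{r,r+1\}$ and $(n,r)\ne(8,7)$. By Steps~1 and~4, $x$ is not a reflection. Then $\alpha(x,L)\leq\lfloor n/2\rfloor+3\leq r-1$, a contradiction.

In case (A), property $(*)$ shows that $x$ is scalar on every invariant nondegenerate subspace of codimension $1$ or $2$.

\smallskip
{\it Step 6. The automorphism $x$ is induced by a similarity, and $|x|\ne p$.}

Suppose that $x$ is a field or graph-field automorphism. By Lemma~\ref{outer}(1), we may assume that $V=V_0\otimes\F_q$, where $V_0$ is a symplectic or orthogonal space over a proper subfield, and that $x$ acts through $\F_q$. In case (A), a nondegenerate subspace of codimension $2$ in $V_0$ gives a contradiction. In case (B), $x$ acts nontrivially on the stabilizer $\Omega_7(q)$ of a nonsingular vector of $V_0$, contrary to $(*)$.

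Suppose that $|x|=p$. Then $x\notin L$, so $p=2$, $V$ is orthogonal, and $x$ is an involution of $\Oo(V)\setminus\Omega(V)$. Thus $\dim[V,x]$ is odd. If $[V,x]$ were totally singular, then $(u,v)\mapsto(u,v+vx)$ would be a nondegenerate alternating form on $V/C_V(x)$, which has odd dimension. So $[V,x]\leq C_V(x)$ contains a nonsingular vector, contrary to Step~4.

\smallskip
{\it Step 7. In case {\rm(B)}, $V$ is not an orthogonal sum of four planes of the same type $\eta$ such that $x$ induces a proper similarity on each of them.}

Otherwise $L=\POm_8^+(q)$, and $x$ lies in a maximal torus on whose characters $F$ acts as multiplication by $\eta q$. Suppose first that $(\eta,q)=(-,2)$. Then $x$ has order $3$, and by Step~4 it has no nonzero fixed vectors. A triality automorphism takes $x$ to an element with a $6$-dimensional fixed space (the classes $3A$, $3B$, $3C$ in \cite{Atlas}). This contradicts Step~4.

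Let $(\eta,q)\ne(-,2)$. Some root of the torus is nontrivial on $x$, and this root lies in a subsystem $A_2$. So $x$ induces a nontrivial inner-diagonal automorphism on a quasisimple subsystem subgroup $K\cong\SL_3^\eta(q)$. By $(*)$ we have $7\nmid|K|$, so $K\not\cong\SU_3(3)$. By Lemma~\ref{alpha}(2), three conjugates of $x$ generate $K\la x\ra$ modulo the abelian group $C_{K\la x\ra}(K)$. As $K$ is perfect, the subgroup they generate contains $K$.

Let $y\in K$ generate a torus of order $q^2+\eta q+1$. Its eigenvalues $\lambda_1,\lambda_2,\lambda_3$ in $\SL_3$ are distinct and different from $1$. The roots of $D_4$ take only the values $\lambda_i^{\pm1}$ and $\lambda_i/\lambda_j$ $(i\neq j)$ on $y$. So $y$ is regular semisimple in $L$. Lemmas~\ref{ind}(2) and~\ref{regular} give $\beta_7(x,L)\leq6$, a contradiction.

\subsection{Semisimple involutions}

Let $|x|=2$. Then $q$ is odd, and $n$ is even by Step~1. Let $x$ be induced by a similarity $g$ with $g^2=\mu\in\F_q^*$. The multiplier of $g$ is $\delta\mu$, where $\delta=\pm1$, and $(ug,v)=\delta(u,vg)$ for all $u,v\in V$.

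\smallskip
{\it Case $\delta=1$, $\mu$ a square.} The two eigenspaces of $g$ are nondegenerate. By Step~4, $V$ is symplectic. The larger eigenspace has dimension at least $4$. Take a hyperbolic plane $U$ in it. Then $g$ is not scalar on $U^\perp$, contrary to (A).

\smallskip
{\it Case $\delta=-1$.} Any eigenspace of $g$ is totally isotropic. So $g$ is scalar on no nonzero nondegenerate subspace. We find an invariant nondegenerate plane $U=\la v,vg\ra$ as follows.

If $V$ is symplectic, then $(u,v)\mapsto(u,vg)$ is a nonzero symmetric form, and we choose $v$ with $(v,vg)\ne0$. If $V$ is orthogonal, then $(v,vg)=0$ for all $v$, and any nonsingular $v$ will do. In case (A), the subspace $U^\perp$ gives a contradiction.

In case (B), the plane $U$ has type $+$ exactly when $\mu$ is a square. Moreover $\det(g|_U)=-\mu$ is the multiplier of $g$, so $g|_U$ is proper. Repeating the construction in $U^\perp$, we contradict Step~7.

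\smallskip
{\it Case $\delta=1$, $\mu$ a nonsquare.} Put $E=\F_q[g]\cong\F_{q^2}$. The form on $V$ is the trace of a nondegenerate $E$-bilinear form $h$, symmetric or alternating accordingly. The map $g$ has no eigenvectors over $\F_q$.

Let $V$ be orthogonal. If $h(v,v)\ne0$, then $U=Ev$ is an invariant nondegenerate plane. Its type depends on whether $h(v,v)$ is a square in $E$, and both types occur. In case (A) either choice gives a contradiction. In case (B), choose $U$ so that $7$ divides $|S(U^\perp)|$. This is possible because $7$ divides $p(q^3-1)(q^3+1)$, and it contradicts $(*)$.

Let $V$ be symplectic. Then $4$ divides $n$, and a hyperbolic plane over $E$ is an invariant nondegenerate $4$-space over $\F_q$. By $(*)$ and \eqref{fermat}, $n-4<r-1$, so $n=r+1$. If $r\geq11$, then $\alpha(x,L)\leq n/2+3\leq r-1$. Hence $(n,r)=(8,7)$.

Write $V=V_1\oplus V_2$ with $V_1,V_2$ totally isotropic $E$-subspaces. Let $J$ act as $1$ on $V_1$ and as $-1$ on $V_2$. Both $J$ and $gJ$ are skew-adjoint and commute with $g$, and $J^2=1$, $(gJ)^2=\mu$. Their centralizers in $\Sp(V)$ are therefore $g$-invariant subgroups $\GL_4(q)$ and $\mathrm{GU}_4(q)$. Since $g$ lies in neither $\F_q[J]$ nor $\F_q[gJ]$, it acts nontrivially on both $L_4(q)$ and $U_4(q)$. One of these groups has order divisible by $7$, contrary to $(*)$.

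\subsection{Semisimple elements of odd order}

Let $x$ be induced by an isometry $g$ of odd prime order $\ell\ne p$. There is an orthogonal decomposition into invariant nondegenerate subspaces
$$V=C_V(g)\perp U_1\perp\dots\perp U_k,$$
where the $U_i$ have the same even dimension $d$ and, in the orthogonal case, the same type. The eigenvalues of $g$ on $U_i$ are distinct. They form one orbit of the maps $\lambda\mapsto\lambda^q$ and $\lambda\mapsto\lambda^{-1}$ on the primitive $\ell$th roots of unity \cite[\S\S3.4, 3.5]{BG}.

Suppose that $C_V(g)\ne0$ or $d=2$. Then there is an invariant nondegenerate subspace of dimension at most $2$ such that $g$ is not scalar on its orthogonal complement. This is impossible in case (A). In case (B) it contradicts Step~4 if $C_V(g)\neq0$, and Step~7 otherwise. Thus $n=kd$ and $d\geq4$. Since $x$ is not regular, $k\geq2$.

Suppose that $k\geq3$. Applying $(*)$ and \eqref{fermat} to $U_1^\perp$ gives $(k-1)d\leq r-1$. If $(k,d)\ne(3,4)$, then $(k-2)d\geq6$, and
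$$\alpha(x,L)\leq kd/2+3\leq(k-1)d\leq r-1.$$
If $(k,d)=(3,4)$, then $r\geq11$ and $\alpha(x,L)\leq9$. Both conclusions are contradictions.

So $k=2$. As $x$ is not regular, $g$ has the same eigenvalues on $U_1$ and $U_2$. In the orthogonal case $V$ has type $+$. A semisimple isometry without eigenvalues $\pm1$ is determined, up to conjugacy in the isometry group, by its characteristic polynomial. Hence we may assume that $g$ lies in the subgroup $\SL_d(q)$ stabilizing two complementary totally singular $d$-spaces, and that it has $d$ distinct eigenvalues on each of them.

Apply Lemma~\ref{regular}(1) in $L_d(q)$. It shows that two conjugates of $g$ generate a subgroup containing $y=\zeta c$, where $\zeta\in\F_q^*$ and $c$ generates a Singer subgroup of $\SL_d(q)$. The eigenvalues of $y$ on $V$ are
$$(\zeta\lambda^{q^i})^{\pm1}\quad(0\leq i<d),\qquad\text{where }|\lambda|=\frac{q^d-1}{q-1}.$$
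Suppose that two of them coincide. Then $\lambda^{q^i\pm1}\in\F_q$ for some $i\leq d/2$ with $q^i\pm1\ne0$. This forces $|\lambda|\leq(q-1)(q^{d/2}+1)$, which is false for $d\geq4$.

Hence the image of $y$ in $L$ is regular semisimple. Lemmas~\ref{ind}(2) and~\ref{regular} give $\beta_r(x,L)\leq4\leq r-1$. This last contradiction proves Theorem~\ref{main}. \hfill$\Box$

\section{Proof of Theorem \ref{width}}

{\it Lower bounds.} Let $p\in\pi$. A subgroup of order $p$ in the wreath product $C_r\wr C_p$ is not contained in the $\pi$-radical, so $\bs(\pi)\geq2$. For $r\geq5$ we use the example from \cite{YRV}: any $r-2$ transpositions of $S_r$ generate an intransitive group, and hence a $\pi$-group, while $\Oo_\pi(S_r)=1$.

Let $r=3$, and suppose that $\pi$ contains all prime divisors of $q^2-1$, where $q=3^k$ and $k\geq2$. Let $x$ be as in Theorem~\ref{three}(a) and put $G=\la L_2(q),x\ra$. Any two conjugates of $x$ generate a $3'$-subgroup of $\PGL_2(q)$, which is a $\pi$-group. Since $\Oo_\pi(G)=1$, we get $\bs(\pi)\geq3$.

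\smallskip
{\it Upper bounds.} For $r=2$ the bound is \cite[Theorem~1]{Rev}. Let $r$ be odd, and suppose that $\bs(\pi)>m(r)$. Take $K$ and $y$ from Lemma~\ref{red} with $m=m(r)$. Let $s$ be the least prime divisor of $|K|$ outside $\pi$. Then $s=r$ if $r$ divides $|K|$, and $s>r$ otherwise. But $\beta_s(y,K)>m(r)$, contrary to Theorem~\ref{main}. So $\bs(\pi)\leq m(r)$.

It remains to show that, if $r=3$ and $\bs(\pi)>2$, then $\pi$ contains all prime divisors of some $9^k-1$ with $k\geq2$. As $2\in\pi$ and $9^2-1=80$, we may assume that $5\notin\pi$. Take $K$ and $y$ from Lemma~\ref{red} with $m=2$. Any two conjugates of $y$ then generate a group of order prime to $15$.

Suppose that $K$ is a Suzuki group. Its outer automorphism group has odd order, and its involutions form one class, which meets a dihedral subgroup of order $10$. So $|y|\geq7$. By Guest's theorem \cite[Theorem~A]{Guest}, an element of prime order at least $5$ in an almost simple group generates a nonsolvable subgroup together with one of its conjugates. Every nonsolvable group has order divisible by $3$ or $5$, so we have a contradiction.

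Thus $3$ divides $|K|$, and $(K,y)$ is listed in Theorem~\ref{three}. In cases (b) and (c) we have $\beta_5(y,K)=2$, by Lemmas~\ref{dihedral} and~\ref{ree}. So $K=L_2(3^k)$ with $k\geq2$, and $y$ is regular semisimple. By Lemma~\ref{regular}(1), $\beta_s(y,K)\leq2$ for every prime divisor $s$ of $9^k-1$. All these primes therefore belong to $\pi$. \hfill$\Box$

\end{document}
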